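# A short proof of the Whitney ball formulas for the Minkowski and spherical dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Käenmäki, Lehrbäck and Vuorinen characterized the Minkowski and spherical dimensions of a compact set by counting the Whitney balls in its complement. We give a short proof of these results in their original generality. One generation of Whitney balls lies between two shells of the distance function. In $\mathbb R^d$, the normalized area of the level sets is monotone, so comparing volumes gives both of their surface area estimates at once. The resulting estimate has explicit constants and uses one generation in place of three.

## 1. The theorem

Let $X$ be a doubling metric space: every ball can be covered by a bounded number of balls of half the radius. All balls are closed. Let $E\subsetneq X$ be nonempty and compact, and put
$$\delta(x)=\operatorname{dist}(x,E),\qquad E_r=\{\delta<r\},\qquad S_r=\{\delta=r\}.$$

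Fix any *Whitney cover*. This is a countable family of balls $B(z,\delta(z)/8)$, $z\notin E$, that covers $X\setminus E$, with no point in more than $M$ of the balls. *Generation* $k\in\mathbb Z$ consists of the balls with radius in $(2^{-k-1},2^{-k}]$. Let $w_k$ be their number, and set
$$\underline w=\liminf_{k\to\infty}\frac{\log_2w_k}{k},\qquad \overline w=\limsup_{k\to\infty}\frac{\log_2w_k}{k}.$$

Let $N(r)$ be the least number of balls of radius $r$, centred in $E$, that cover $E$. When $X=\mathbb R^d$ we have $S_r=\partial E_r$, and we put
$$f(r)=r^{1-d}\,\mathcal H^{d-1}(S_r).$$
Here $\mathcal H^{d-1}$ is normalized to agree with surface area. We write $|A|$ for volume and $\omega$ for the volume of the unit ball.

The lower and upper exponents of a function $g$ are
$$\inf\{\lambda\ge0:\liminf_{r\downarrow0}r^\lambda g(r)=0\},\qquad \inf\{\lambda\ge0:\limsup_{r\downarrow0}r^\lambda g(r)=0\}.$$
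The exponents of $N$ are the Minkowski dimensions $\underline{\dim}_ME$ and $\overline{\dim}_ME$. Those of $f$ are the spherical dimensions $\underline{\dim}_SE$ and $\overline{\dim}_SE$ of Rataj and Winter [RW].

We use three standard conditions.

- $X$ is *quasiconvex* if, for some $L$, any two points are joined by a curve of length at most $L$ times their distance.
- $E$ is *porous* if, for some $\varrho>0$, the set $B(x,R)\setminus E$ contains a ball of radius $\varrho R$ whenever $x\in E$ and $0<R<\operatorname{diam}E$.
- A Borel measure $\mu$ is *$s$-regular* if $\mu(B(x,r))$ is comparable to $r^s$, uniformly for $x\in X$ and $0<r<\operatorname{diam}X$.

**Theorem.**

**(a)** Always $\underline w\le\underline{\dim}_ME$ and $\overline w\le\overline{\dim}_ME$.

**(b)** If $X$ is quasiconvex and $E$ is porous, then $\underline w=\underline{\dim}_ME$ and $\overline w=\overline{\dim}_ME$.

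**(c)** If $X$ carries an $s$-regular measure $\mu$ with $\mu(E)=0$, then $\overline w=\overline{\dim}_ME$.

**(d)** If $X=\mathbb R^d$, then $\underline w=\underline{\dim}_SE$ and $\overline w=\overline{\dim}_SE$. Moreover, for all $k\in\mathbb Z$ and all $2^{-k-1}<r\le2^{-k}$,
$$\frac{\omega}{18^dM}\,r^{d-1}w_k\ \le\ \mathcal H^{d-1}(\partial E_r)\ \le\ \omega\,r^{d-1}w_{k+4}.\tag{1}$$

This contains Theorems 4.1, 4.2 and 5.1 and estimate (5.1) of Käenmäki, Lehrbäck and Vuorinen [KLV]. Their version of (1) has unspecified constants, and has $w_{k+2}+w_{k+3}+w_{k+4}$ in place of $w_{k+4}$.

## 2. Earlier work and what is new

The Euclidean case of (c) is essentially due to Martio and Vuorinen [MV]. For porous subsets of $\mathbb R^d$, a sum of several generations is compared with the volume of a neighbourhood of $E$ in [ZKSV, Lemma 4.2]. The only proof of the full set of formulas that I know is the one in [KLV].

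**The spherical dimension.** The proof of (d) in [KLV] uses two separate local constructions.

- For the upper bound, the part of $S_r$ in a Whitney ball is parametrized by a subset of the ball's boundary. A case analysis shows that this parametrization is Lipschitz (Lemma 5.4).
- For the lower bound, a cone of rays crossing $S_r$ is found near each ball, and $S_r$ is projected radially onto a spherical cap (Lemma 5.5).

These estimates are then summed over the balls, with a further overlap argument for enlarged balls (Propositions 5.6 and 5.7).

The main contribution of this note is a proof of (d) without any of these steps. We never estimate the area of $S_r$ in an individual ball. Each side of (1) comes from a one-line volume comparison and the monotonicity of $f$. The one-generation form also gives the lower dimension formula directly, whereas a bound by three generations does not by itself control $\underline w$.

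The monotonicity of $f$ is not new. For the derivative of $r\mapsto|E_r|$ in place of the area, it goes back to Kneser [K] and Stachó [S]. Rataj and Winter [RW] identify this derivative with the area outside a countable set, using rectifiability and Minkowski content. For every $r$, the monotonicity follows from Tóth [T, §3]. He obtains it from a differential inequality and combines it with the coarea formula for another purpose. We prove it directly from the standard inner product inequality for nearest points.

**The Minkowski dimensions.** In [KLV], parts (a)–(c) are deduced from seven lemmas and a corollary, which also give local statements not considered here. We keep their geometric ideas: a curve into a hole for (b), and a geometric series for (c). We compare $w_k$ with $N(2^{-k})$ directly. This removes the selection of disjoint subfamilies in (a), the splitting of enlarged packings into disjoint families in (b), and the use of codimensions in (c).

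**Prerequisites.** None of the results above is used in the proof. We quote only the textbook coarea formula [F, 3.2.11]: for Lipschitz $u:\mathbb R^d\to\mathbb R$ and measurable $A$,
$$\int_A|\nabla u|\,dx=\int_{\mathbb R}\mathcal H^{d-1}(A\cap\{u=t\})\,dt.$$
Even this is only a convenience. Appendix A replaces it by two short counting arguments.

## 3. The proof

Throughout, $h=2^{-k}$, and $U_k$ is the union of the balls of generation $k$. The notation $\lesssim$ allows a constant factor independent of the scale.

If $x$ lies in a Whitney ball of radius $\rho$, then $7\rho\le\delta(x)\le9\rho$. Every point outside $E$ lies in some Whitney ball. Hence
$$\{\tfrac92h<\delta\le7h\}\ \subset\ U_k\ \subset\ \{\tfrac72h<\delta\le9h\}.\tag{2}$$

We also use the usual fact that exponents can be computed along a geometric sequence.

**(E)** *If $g:(0,\infty)\to(0,\infty)$ is nonincreasing and $a>0$, the exponents of $g$ are the lower and upper limits of $k^{-1}\log_2g(a2^{-k})$.*

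Indeed, the exponents are the lower and upper limits of $\log g(r)/\log(1/r)$, and $g(r)$ lies between the values of $g$ at the two neighbouring terms of the sequence.

### 3.1. The spherical dimension

**Lemma.** *In $\mathbb R^d$, the function $f$ is nonincreasing.*

*Proof.* Fix $r>0$ and $0<\theta<1$. For each $x\in S_r$ choose any nearest point $p(x)\in E$, and put $Tx=\theta x+(1-\theta)p(x)$. Since $|Tx-p(x)|=\theta r$ and $|Tx-x|=(1-\theta)r$, we have $Tx\in S_{\theta r}$.

For $x,y\in S_r$ with nearest points $p,q$,
$$2\langle p-q,\,x-y\rangle=\bigl(|x-q|^2-|x-p|^2\bigr)+\bigl(|y-p|^2-|y-q|^2\bigr)\ge0.$$
Thus $\langle Tx-Ty,\,x-y\rangle\ge\theta|x-y|^2$, and so
$$|Tx-Ty|\ge\theta|x-y|.\tag{3}$$
Therefore $S_r$ is the image of a subset of $S_{\theta r}$ under a $\theta^{-1}$-Lipschitz map. This gives $\mathcal H^{d-1}(S_r)\le\theta^{1-d}\mathcal H^{d-1}(S_{\theta r})$, which is $f(r)\le f(\theta r)$. No measurability of $T$ is needed, since $\mathcal H^{d-1}$ is an outer measure. ∎

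*Proof of (d).* The function $\delta$ is 1-Lipschitz and decreases at unit speed towards a nearest point. So $|\nabla\delta|=1$ almost everywhere off $E$, and the coarea formula gives
$$|\{a<\delta\le b\}|=\int_a^bt^{d-1}f(t)\,dt\qquad(0<a<b).$$
By (2) and the Lemma,
$$\omega h^dw_k\ \ge\ |U_k|\ \ge\ \int_{6h}^{7h}t^{d-1}f(t)\,dt\ \ge\ h^df(7h),$$
$$\frac{\omega(h/2)^dw_k}{M}\ \le\ |U_k|\ \le\ \int_{7h/2}^{9h}t^{d-1}f(t)\,dt\ \le\ (9h)^df(7h/2).$$
That is,
$$f(7\cdot2^{-k})\ \le\ \omega\,w_k\ \le\ 18^dM\,f(7\cdot2^{-k-1}).\tag{4}$$

By (2), the set $U_k$ is nonempty and bounded, so $1\le w_k<\infty$ for every $k$. Hence $f$ is positive and finite, and both dimension formulas follow from (4) and (E).

Finally, if $h/2<r\le h$, the Lemma gives $f(7h/2)\le f(r)\le f(7h/16)$. Applying (4) for $k$ and for $k+4$ yields (1). ∎

### 3.2. The Minkowski dimensions

We use doubling in the following form.

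**(D)** *A set $A$ covered by $n$ balls of radius $Kh$ is covered by at most $C(K,X)\,n$ balls of radius $h/2$ centred in $A$.*

To see this, iterate the doubling condition until the radius is at most $h/4$. Then discard the balls that miss $A$ and recentre the others.

*Proof of (a).* The centres of generation $k$ are within $8h$ of $E$, so they are covered by $N(h)$ balls of radius $9h$. By (D), they are covered by $\lesssim N(h)$ balls $B(y,h/2)$. Every ball of generation $k$ centred in $B(y,h/2)$ contains $y$, so there are at most $M$ such balls for each $y$. Hence $w_k\lesssim N(h)$, and (E) gives (a). ∎

*Proof of (b).* Suppose first that $\operatorname{diam}E>0$, and take $k$ so large that $R=7h/\varrho<\operatorname{diam}E$. For $x\in E$, porosity gives $y\in B(x,R)$ with $\delta(y)\ge7h$. Join $x$ to $y$ by a curve of length at most $LR$. This curve meets $S_{7h}$, which lies in $U_k$ by (2).

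Thus $E$ is covered by the $w_k$ balls of radius $(7L/\varrho+1)h$ about the centres of generation $k$. By (D), $N(h)\lesssim w_k$.

If $E$ is a single point, a curve from $E$ to another point meets $S_{7h}$ for all large $k$, so $N(h)=1\le w_k$. In both cases, (E) and (a) give (b). ∎

*Proof of (c).* Let $k$ be large. A maximal subset of $E$ with mutual distances greater than $h$ has at least $N(h)$ points, and the balls of radius $h/2$ about them are disjoint. Also, $\{0<\delta\le h\}$ is covered by the generations $j\ge k$. Since $\mu(E)=0$,
$$h^sN(h)\ \lesssim\ \mu(\{\delta\le h\})\ \lesssim\ \sum_{j\ge k}2^{-js}w_j.$$
The first inequality gives $\overline{\dim}_ME\le s$. With (a), this settles the case $\overline w\ge s$.

If $\overline w<\lambda<s$, the sum is $\lesssim h^{s-\lambda}$, so $\overline{\dim}_ME\le\lambda$. Let $\lambda\downarrow\overline w$ and use (a). ∎

This completes the proof of the Theorem. The two appendices are not needed for it.

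## Appendix A. Doing without the coarea formula

We derive (4), up to constant factors $C_d$ depending only on $d$, from (2), (3) and the definition of Hausdorff measure.

For each $x\notin E$ fix a nearest point $p(x)$. For $0<t\le\delta(x)$, let $x_t$ be the point of the segment $[p(x),x]$ at distance $t$ from $p(x)$. Then $x_t\in S_t$, and $p(x)$ is also a nearest point to $x_t$. The computation giving (3) therefore shows that
$$|x_t-y_t|\ge\frac tu\,|x_u-y_u|\qquad\text{for }0<t\le u\le\min\{\delta(x),\delta(y)\}.\tag{5}$$

*The left inequality.* Let $\varepsilon=h/m$, where $m$ is a positive integer. Let $P$ be a maximal subset of $S_{7h}$ with mutual distances at least $\varepsilon$. Consider the $m\,\#P$ points $x_t$ with $x\in P$ and $t=5h+i\varepsilon$, $1\le i\le m$.

Their mutual distances are at least $5\varepsilon/7$. For equal $t$ this follows from (5), and for different $t$ it holds because $\delta$ is 1-Lipschitz. The balls of radius $\varepsilon/3$ about these points are therefore disjoint, and they lie in $U_k$ by (2). Comparing volumes gives
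$$\#P\,\varepsilon^{d-1}\le3^dh^{d-1}w_k.$$
The balls $B(x,\varepsilon)$, $x\in P$, cover $S_{7h}$. Letting $m\to\infty$ yields $f(7h)\le C_dw_k$.

*The right inequality.* Put $r=7h/2$. Let $V\subset S_r$ have diameter at most $\varepsilon\in(0,h]$, and set $V^*=\{x\in U_k:x_r\in V\}$. If $x,y\in V^*$ and $u=\delta(x)\le\delta(y)\le u+\varepsilon$, then (2) and (5) give
$$|x-y|\le|x_u-y_u|+\varepsilon\le(u/r)\varepsilon+\varepsilon\le4\varepsilon.$$

Cut $(7h/2,9h]$ into at most $7h/\varepsilon$ intervals of length at most $\varepsilon$. This splits $V^*$, according to the value of $\delta$, into sets of diameter at most $4\varepsilon$. So $V^*$ has outer volume at most $C_dh\varepsilon^{d-1}$.

When the sets $V$ cover $S_r$, the sets $V^*$ cover $U_k$. Taking the infimum over covers gives $|U_k|\le C_dh\,\mathcal H^{d-1}(S_r)$. Hence $w_k\le C_dMf(7h/2)$. ∎

## Appendix B. A countable extremal example

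Proposition 5.3 of [KLV] gives a compact null set in $\mathbb R^d$ with Minkowski dimension $d$ and lower spherical dimension $d-1$. In particular, (c) has no analogue for lower dimensions. Their Cantor-type set also has Hausdorff dimension $d$, but for the stated conclusion a countable set suffices. Put
$$\varepsilon_j=2^{-j!},\qquad Q_j=[0,2^{-j}]^d,\qquad E=\bigcup_{j\ge1}\bigl(Q_j\cap\varepsilon_j\mathbb Z^d\bigr).$$
This bounded set contains its only accumulation point $0$, so it is compact.

Let $\varepsilon_j\le r<\varepsilon_{j-1}$. Every point of $Q_j$ is within $\sqrt d\,\varepsilon_j$ of $E$, so $N(r)\gtrsim2^{-jd}r^{-d}$. Since $\log_2(1/r)>(j-1)!$, we have $2^{-j}=r^{o(1)}$. Thus both Minkowski dimensions equal $d$, and $|E_r|\gtrsim r^dN(r)=r^{o(1)}$.

Every vertical line that meets $E_r$ also meets $S_r$, and it meets $E_r$ in a set of length at most 3. Projecting vertically gives $\mathcal H^{d-1}(S_r)\ge|E_r|/3$. Hence $\underline{\dim}_SE\ge d-1$.

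For the reverse inequality, let $j$ be large and choose $k$ with $\sqrt d\,\varepsilon_j\le h<2\sqrt d\,\varepsilon_j$. The centres of generation $k$ satisfy $4h<\delta\le8h$. They therefore lie outside $Q_j$ and within $8h$ of $\partial Q_j\cup(E\setminus Q_j)$.

The set $\partial Q_j$ is covered by $\lesssim h^{1-d}$ balls of radius $h$. The set $E\setminus Q_j\subset[0,1]^d\cap\varepsilon_{j-1}\mathbb Z^d$ has $\lesssim h^{-d/j}$ points. Counting as in the proof of (a) gives $w_k\lesssim h^{1-d}+h^{-d/j}$. Letting $j\to\infty$ and using (d), we obtain $\underline{\dim}_SE=\underline w\le d-1$. ∎
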